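\documentclass[preprint,prb,aps]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Quantum solvability of general ordered position dependent mass systems: A complete classification in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A position dependent mass (PDM) system has one quantum Hamiltonian for each ordering of its kinetic energy. A few systems, notably the Mathews-Lakshmanan and Higgs oscillators, are known to be exactly solvable for every ordering. However, they have been found one at a time, and the full list has not been known. We here determine all analytic one-dimensional systems which can be solved by hypergeometric or confluent hypergeometric functions for every ordering, Hermitian or not. The change of variable is required to be independent of the energy, but it may depend on the ordering in any way. Apparent singularities are allowed, so that rational extensions and exceptional orthogonal polynomials are included. Apart from the masses for which the ordering merely shifts the energy, there are exactly three classes of such systems. Every other system is solvable at most for a set of orderings of measure zero. The third class leads to effective potentials of Ginocchio type, and we obtain the spectrum of an elementary member in closed form. We also find all the admissible potentials for the Mathews-Lakshmanan mass, and show that the oscillator potential is the only one which is even and regular at the origin.
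\end{abstract}

\maketitle

\section{Introduction}
\par Schr\"odinger equations with a position dependent mass (PDM) describe carriers in graded semiconductors \cite{bastard}, and they also arise when nonlinear oscillators are quantized \cite{ml,review}. Since the mass does not commute with the momentum, the classical Hamiltonian does not fix the quantum one. Well known prescriptions are those of BenDaniel and Duke \cite{bdd}, Gora and Williams \cite{gora}, Zhu and Kroemer \cite{zhu} and von Roos \cite{von}. The general ordered Hamiltonian of Trabelsi {\it et al} \cite{trab} contains all of them, along with non-Hermitian ones.

\par A system which can be solved for every ordering is of special value, because the effect of the ambiguity can then be followed exactly. Karthiga {\it et al} \cite{kar} showed that the Mathews-Lakshmanan (ML) oscillator is such a system. The same was later shown for the Higgs oscillator \cite{higgs,review}, whereas some closely related oscillators could be solved only for special orderings \cite{lienard}. To our knowledge, no necessary and sufficient condition separating the two kinds of behaviour has been given.

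\par In this article, we obtain such a condition for all one-dimensional systems with analytic mass and potential. Leaving aside a trivial case, a system is solvable in hypergeometric terms for all orderings if and only if it belongs to one of three explicit classes. Any other system is unsolvable for almost every ordering. It is straightforward to check that the three classes are solvable. The main work is to prove that nothing else is, even when each ordering is allowed its own change of variable and exceptional orthogonal polynomials are admitted.

\par The article is arranged as follows. In Sec.~\ref{gen}, we bring the general ordered Hamiltonian to a form with two ordering parameters. In Sec.~\ref{sys}, we review the earlier works, define exact solvability and state the classification. In Sec.~\ref{common}, we prove it when the change of variable is common to the orderings, and in Sec.~\ref{dep} we remove this restriction. Applications and energy spectra are given in Sec.~\ref{ex}. Sec.~\ref{sum} contains a summary.

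\section{\label{gen}General ordered Hamiltonian}
\par Let $m(x)>0$ and $V(x)$ be real analytic on an open interval. They may be singular at its ends. The general ordered Hamiltonian is \cite{trab,kar}
\begin{equation}
\hat H=\frac12\sum_{i=1}^N w_i\,m^{\alpha_i}\hat p\,m^{\beta_i}\hat p\,m^{\gamma_i}+V(x),\qquad \alpha_i+\beta_i+\gamma_i=-1,\qquad \sum_{i=1}^N w_i=1,
\label{ham}
\end{equation}
with real parameters. The weighted means of $\alpha_i$, $\gamma_i$ and $\alpha_i\gamma_i$ are denoted by $\bar\alpha$, $\bar\gamma$ and $\overline{\alpha\gamma}$. We make the usual point canonical transformation \cite{bagchi,removal} and put
\begin{equation}
y=\int\sqrt m\,dx,\qquad W=\frac{m'}{2m}=-\frac{d}{dx}\frac1{\sqrt m},\qquad v=\frac{2V}{\hbar^2},\qquad \epsilon=\frac{2E}{\hbar^2}.
\end{equation}
A prime always denotes $d/dy$. Since $d/dx=\sqrt m\,d/dy$, we have
\begin{equation}
m^{\alpha}\frac d{dx}m^{\beta}\frac d{dx}m^{\gamma}=\Big(\frac d{dy}-(2\alpha+1)W\Big)\Big(\frac d{dy}+2\gamma W\Big).
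\end{equation}
On taking the weighted mean and substituting $\psi=m^{(\bar\alpha-\bar\gamma)/2+1/4}\phi$, the equation $\hat H\psi=E\psi$ becomes
\begin{equation}
\phi''=(U-\epsilon)\phi,\qquad U=v+AW'+BW^2,
\label{sch}
\end{equation}
where
\begin{equation}
A=-\Big(\bar\alpha+\bar\gamma+\frac12\Big),\qquad B=A^2+4\,(\overline{\alpha\gamma}-\bar\alpha\bar\gamma).
\end{equation}
The norm is given by $|\phi|^2dy=|\psi|^2m^{\bar\gamma-\bar\alpha}dx$, for either sign of $\bar\gamma-\bar\alpha$.

\par The von Roos orderings have $B=A^2-(\alpha-\gamma)^2$ and fill the region $B\le A^2$. Two terms of equal weight with $\alpha_i=\gamma_i$ have $B=A^2+(\alpha_1-\alpha_2)^2$ and fill the rest of the plane. From now on an ordering therefore means a point $(A,B)\in\mathbb R^2$.

\par If $W$ is constant, that is if $m^{-1/2}$ is linear in $x$, the ordering only shifts the energy, as discussed by Boumali and Makhlouf \cite{bou}. One ordering is then solvable if and only if all are. We assume in the rest of the article that $W$ is not constant.

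\section{\label{sys}Systems solvable for all orderings}
\par The earlier works which bear on our problem are of three kinds.
\begin{enumerate}
\item Individual systems have been solved with the ordering left free. For the ML oscillator,
\begin{equation}
m=\frac1{1-\lambda x^2},\qquad V=\frac{kx^2}{2(1-\lambda x^2)},
\label{mlo}
\end{equation}
every ordering leads to the associated Legendre equation \cite{kar}. The Higgs oscillator and three-dimensional versions are treated in \cite{higgs,review}. Exponential and $\mathrm{sech}^2$ masses had been studied earlier for Hermitian orderings \cite{dutra,bagchi}.
\item Chithiika Ruby and Lakshmanan \cite{lienard} solved two isochronous oscillators under a constraint on the ordering parameters. Without the constraint, their substitution gives a biconfluent Heun equation. This leaves open whether another substitution would succeed.
\item For a given mass and ordering, one can choose $V$ so that $U$ is a known solvable potential, such as a Natanzon potential \cite{yah} or a rational extension \cite{shr,quesne}. In general $V$ must then be changed when the ordering is changed. Constructions designed to remove this dependence, one of them based on a Riccati equation, are given in \cite{removal,cruz}.
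\end{enumerate}
Which fixed pairs $(m,V)$, then, are solvable for every ordering? Do rational extensions supply further examples? Can a system be solvable for a whole region of orderings and yet not for all?

\subsection{Meaning of exact solvability}
\par Let $z(y)$ be analytic, possibly complex valued, with $z'\ne0$ on some subinterval. The substitution $\phi=F(z)/\sqrt{z'}$ turns Eq.~(\ref{sch}) into
\begin{equation}
F_{zz}=JF,\qquad J=\frac{U-\epsilon-S}{z'^2},\qquad S=-\frac12\{z,y\},
\label{nf}
\end{equation}
where $\{z,y\}=z'''/z'-\frac32(z''/z')^2$ is the Schwarzian derivative. It is unchanged by M\"obius transformations of $z$. If $z'^2=h(z)$, then
\begin{equation}
S=\frac{3h_z^2}{16h}-\frac{h_{zz}}4 .
\label{S}
\end{equation}
We call a point {\it apparent} if $J$ and the ratio of two independent solutions are meromorphic there. Ordinary points are included.

\par We say that the system is {\it solvable} for the ordering $(A,B)$ if there are a function $z(y)$ and a polynomial $\sigma(z)\not\equiv0$ of degree at most two, both independent of $\epsilon$, such that the following hold for all real $\epsilon$ with at most countably many exceptions.
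\begin{enumerate}
\item[(i)] $J$ is rational in $z$. The product $\sigma^2J$ is finite at the roots of $\sigma$ and is $O(z^2)$ at infinity.
\item[(ii)] Every finite point which is not a root of $\sigma$ is apparent.
\end{enumerate}
Both $z$ and $\sigma$ may depend on $(A,B)$ in an arbitrary manner.

\par When $\sigma^2J$ is a polynomial, Eq.~(\ref{nf}) is the normal form of the hypergeometric equation or of one of its confluent limits, the Bessel and Airy equations included. This gives the Natanzon potentials \cite{nat,mil}. The definition also covers any equation whose general solution is a fixed function times $r(z)\mathcal F+\tilde r(z)\mathcal F_z$, where $r,\tilde r$ are rational and $\mathcal F$ is the general solution of such a hypergeometric equation. Indeed, this substitution keeps the ratio of solutions meromorphic away from the roots of $\sigma$, and it does not raise the rank of a singular point. The potentials associated with exceptional orthogonal polynomials and the inverse square root potential \cite{ish} are of this kind. Quasi-exact solvability and solvability by elliptic functions are different notions and are not considered here.

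\subsection{The three classes}
\par Our main result is the following.

\medskip
\noindent{\it Let $W$ be non-constant. Either the system is solvable for all orderings, or the orderings for which it is solvable form a set of measure zero in the $(A,B)$ plane. The first alternative holds if and only if the system belongs to one of the classes}
\begin{align}
\text{I:}\quad &W'=c_0+c_1W+c_2W^2, && v=v_0+v_1W+v_2W^2;\label{I}\\
\text{II:}\quad &W=a\xi+\frac b\xi,\quad \xi'=c_0+c_2\xi^2, && v=v_0+\frac{v_1}{\xi^2}+v_2\xi^2;\label{II}\\
\text{III:}\quad &W'=\frac{c_0}{W^2}+c_1+c_2W^2,\ \ c_0\ne0, && v=v_0+\frac{v_1}{W^2}+v_2W^2-\frac{3c_0c_1}{2W^4}-\frac{5c_0^2}{4W^6}.\label{III}
\end{align}
{\it In each class a single change of variable serves all orderings and makes $\sigma^2J$ a polynomial.}
\medskip

\noindent Here $a$, $b$, $c_i$ and $v_i$ are constants. In class II they, and the function $\xi$, may be complex as long as $W$ and $v$ are real. Classes I and II overlap. The mass is recovered from $m=\exp(2\int W dy)$ and $x=\int m^{-1/2}dy$.

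\par We call a subset of $\mathbb R^d$ {\it large} if it is not of Lebesgue measure zero. It need not be measurable. Two facts will be used repeatedly. If a large set is divided into countably many parts, one of them is large. A polynomial which vanishes on a large set vanishes identically, so that a large set lies in no hyperplane. We have to show that the three classes are solvable for all orderings, and that a system which is solvable on a large set belongs to one of them.

\section{\label{common}Quantum solvability: case of a common transformation}
\subsection{\label{suff}Solvability of the three classes}
\par We choose $z=W$, $z=\xi^2$ and $z=W^2$ in the three classes respectively. Then $z'^2=\sigma^2/R$, and Eq.~(\ref{S}) gives $S$, as follows:
\begin{align}
\text{I:}\quad &R=1,\quad \sigma=c_0+c_1z+c_2z^2,\quad S=\frac{c_1^2}4-c_0c_2;\nonumber\\
\text{II:}\quad &R=z,\quad \sigma=2z(c_0+c_2z),\quad S=\frac{3c_0^2}{4z}+\frac{c_0c_2}2+\frac{3c_2^2z}4;\label{table}\\
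\text{III:}\quad &R=z,\quad \sigma=2(c_0+c_1z+c_2z^2),\nonumber\\
&S=-\frac{5c_0^2}{4z^3}-\frac{3c_0c_1}{2z^2}+\frac{3c_1^2-18c_0c_2}{4z}+\frac{c_1c_2}2+\frac{3c_2^2z}4.\nonumber
\end{align}
In class II we also have
\begin{equation}
W'=ac_2z+(ac_0-bc_2)-\frac{bc_0}{z},\qquad W^2=a^2z+2ab+\frac{b^2}z .
\label{WII}
\end{equation}
In all three cases $R$, $R(v-S)$, $RW'$ and $RW^2$ are polynomials in $z$ of degree at most two. Hence Eq.~(\ref{nf}) takes the form
\begin{equation}
F_{zz}=\frac{Q(z)}{\sigma^2}F,\qquad Q=R\,(v-S+AW'+BW^2-\epsilon),\qquad \deg Q\le2,
\label{Q}
\end{equation}
for every $A$, $B$ and $\epsilon$. The three classes are thus solvable for all orderings.

\subsection{Apparent singular points}
\par For the converse we need two local properties. Let $s=0$ be an apparent point of $F_{ss}=JF$. A suitable ratio of solutions is $s^\nu(1+O(s))$ with $\nu$ a positive integer, which we call the index. Since $J$ is $-\frac12$ times the Schwarzian derivative of this ratio,
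\begin{equation}
J=\frac{\nu^2-1}{4s^2}+\frac{j_1}s+j_2+j_3s+j_4s^2+\cdots .
\label{laur}
\end{equation}
For any $J$ of this form, the Frobenius series $F=s^{(1-\nu)/2}\sum_l f_ls^l$, with $f_0=1$, obeys
\begin{equation}
l(l-\nu)f_l=\sum_{i=1}^l j_if_{l-i}.
\end{equation}
The point is apparent exactly when no logarithm occurs, that is when
\begin{equation}
\Delta_\nu\equiv\sum_{i=1}^\nu j_if_{\nu-i}=0 .
\end{equation}
Let $j_i$ have weight $i$. Then $\Delta_\nu$ is a homogeneous polynomial of weight $\nu$. As $l(l-\nu)<0$ for $0<l<\nu$, all the contributions to a monomial with $r$ factors have the sign $(-1)^{r-1}$. So {\it every monomial of weight $\nu$ occurs in $\Delta_\nu$ with a nonzero coefficient}. In particular, $J$ has no pole at an apparent point of index $1$.

\par Now let $J=J_0+\sum_i\tau_ig_i$, with $J_0$ and $g_i$ meromorphic, and suppose that $s=0$ is apparent for a large set of the parameters $\tau_i$.

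\medskip
\noindent(P1) {\it Each $g_i$ is finite at $s=0$, and the point is apparent, with the same index, for all complex $\tau_i$.}
\medskip

\noindent To see this, note that $\nu$ has a fixed value on a large subset. The form (\ref{laur}) then holds for all $\tau_i$, and the $g_i$ have at most simple poles. The polynomial $\Delta_\nu$ vanishes identically in the $\tau_i$. Its part of degree $\nu$ comes from $j_1^\nu$ alone, and is a nonzero multiple of $(\sum_i\tau_i\,\mathrm{Res}\,g_i)^\nu$. Hence all the residues vanish.

\medskip
\noindent(P2) {\it If $\nu\ge2$, the Wronskian of any two of the $g_i$ vanishes at $s=0$. If, further, one of the $g_i$ is a nonzero constant, then $j_1=j_3=0$.}
\medskip

\noindent Suppose that a Wronskian does not vanish. After a linear change of the parameters we have $g_1=1+O(s^2)$ and $g_2=s+O(s^2)$. Then $\tau_1$ enters $j_2$, $\tau_2$ enters $j_3$, and otherwise they enter only $j_4,j_5,\dots$. For even $\nu$, the coefficient of $\tau_1^{\nu/2}$ in $\Delta_\nu$ is that of $j_2^{\nu/2}$. For odd $\nu$, the coefficient of $\tau_1^{(\nu-3)/2}\tau_2$ is that of $j_2^{(\nu-3)/2}j_3$. Neither is zero, which contradicts (P1).

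\par For the second statement, $\Delta_\nu$ must vanish identically in $j_2$, so that $\nu$ is odd. The coefficient of $j_2^{(\nu-1)/2}$ gives $j_1=0$, and that of $j_2^{(\nu-3)/2}$ then gives $j_3=0$. This statement is a part of the trivial monodromy criterion of Duistermaat and Gr\"unbaum \cite{dg}.

\subsection{Determination of the mass}
\par Suppose that one pair $(\sigma,z)$ serves a large set of orderings. We write
\begin{equation}
J=J_0+\frac{AW'+BW^2-\epsilon}{z'^2},\qquad J_0=\frac{v-S}{z'^2}.
\end{equation}
By Fubini's theorem, conditions (i) and (ii) hold on a large set of $(A,B,\epsilon)$. Condition (i) is linear, and so it holds separately for $J_0$ and for the coefficients of $A$, $B$ and $\epsilon$. By (P1), these three coefficients have no finite poles outside the roots of $\sigma$. Therefore $R\equiv\sigma^2/z'^2$, $RW'$ and $RW^2$ are polynomials of degree at most two. In other words,
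\begin{equation}
z'=\frac{\sigma}{\sqrt R},\qquad 1,\ W',\ W^2\in\mathcal L\equiv\Big\{\frac{P(z)}{R(z)}:\ \deg P\le2\Big\}.
\label{L}
\end{equation}
The function $W\sqrt R=\sigma\,(W^2)_z/(2W')$ is rational, and its square is the polynomial $RW^2$. Hence
\begin{equation}
W=\frac{\ell(z)}{\sqrt{R(z)}},\qquad \deg\ell\le1,
\end{equation}
with $\ell$ a polynomial. We factorize $R=\ell_1\ell_2$ into polynomials of degree at most one and consider two situations.

\par Firstly, let $\ell_1$ and $\ell_2$ be proportional. Then $W$ is a M\"obius function of $z$, and $\mathcal L$ is spanned by $1$, $W$ and $W^2$. The condition $W'\in\mathcal L$ is the equation for $W$ in class I.

\par Secondly, let $\ell_1$ and $\ell_2$ be independent, and put $\xi=\sqrt{\ell_1/\ell_2}$, so that $\sqrt R=\ell_2\xi$. Now $\xi^2$ is a M\"obius function of $z$, and $\mathcal L$ is spanned by $\xi^{-2}$, $1$ and $\xi^2$. Writing $\ell=a\ell_1+b\ell_2$ gives $W=a\xi+b/\xi$. Since $(\xi^2)_z$ is a constant multiple of $\ell_2^{-2}$, the product $\xi^2\xi'$ is a constant multiple of $\sigma/\ell_2^3$. This is a polynomial of degree at most three in $\xi^2$, because $\sigma$ can be written as a cubic form in $\ell_1$ and $\ell_2$. Thus
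\begin{equation}
\xi'=\frac{e_0}{\xi^2}+e_1+e_2\xi^2+e_3\xi^4,\qquad W'=\Big(a-\frac b{\xi^2}\Big)\xi' .
\end{equation}
For $W'$ to lie in $\mathcal L$, its terms in $\xi^{4}$ and $\xi^{-4}$ must vanish, that is
\begin{equation}
ae_3=0,\qquad be_0=0 .
\end{equation}
If $e_0=e_3=0$, we obtain the equations for $W$ in class II. If $e_0\neq0$, then $b=0$, $a\ne0$ and $e_3=0$, and $W=a\xi$ satisfies the equation of class III. The case $e_3\ne0$ reduces to this one on interchanging $\ell_1$ and $\ell_2$.

\subsection{Determination of the potential}
\par In each of the above cases, $z$ is a M\"obius function of the variable used in Sec.~\ref{suff}, and so $S$ is the same function of $y$ as in Eq.~(\ref{table}). It follows that $S+\mathcal L$ is exactly the family of potentials in Eq.~(\ref{I}), (\ref{II}) or (\ref{III}). Now $v=S+\sigma^2J_0/R$. If $\sigma^2J_0$ is a polynomial, then $v\in S+\mathcal L$ and there is nothing more to prove.

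\par Suppose instead that $J_0$ has a pole at a finite point $z_0$ with $\sigma(z_0)\ne0$, as happens for a rational extension. Its index is $\nu\ge2$. By (P2), the Wronskians of $R$, $RW'$ and $RW^2$, taken in pairs, vanish at $z_0$. These polynomials cannot then span all quadratics, since the Wronskian of $1$ and $z$ is not zero. So they are linearly dependent, and
\begin{equation}
W'=\kappa_0+\kappa_2W^2
\label{ric}
\end{equation}
for some constants $\kappa_0$ and $\kappa_2$. This excludes class III.

\par In classes I and II we have $S\in\mathcal L$. Also, $z'^2$ is a polynomial of degree at most four, a property which M\"obius transformations preserve. Hence $R(z_0)\ne0$. The analytic continuation of $y$ is therefore a local coordinate at $z_0$, and we take $y=0$ there. The vanishing of the Wronskian of $R$ and $RW^2$ means that $WW'=0$ at $y=0$. A non-constant solution of Eq.~(\ref{ric}) has $W'\ne0$. Consequently $W(0)=0$, $\kappa_0\neq0$, $W$ is odd in $y$, and $z_0$ is the root of $\ell$. In particular there is only one such pole.

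\par The ratio of two solutions is the same for Eqs.~(\ref{sch}) and (\ref{nf}). So $y=0$ is an apparent point of Eq.~(\ref{sch}) with index $\nu$. The coefficient of $\epsilon$ in that equation is constant, and (P2) gives
\begin{equation}
v=\frac{\nu^2-1}{4y^2}+\mathrm{const}+O(y^2).
\end{equation}
It follows that
\begin{equation}
G=v-\frac{(\nu^2-1)\kappa_0^2}{4W^2}
\end{equation}
is regular at $z_0$ and has zero derivative there. Since $R/W^2=R^2/\ell^2$, the rational function $RG$ has no finite pole and is $O(z^2)$. Thus $G\in\mathcal L$. The members of $\mathcal L$ with zero derivative at $z_0$ form a proper subspace, as $(z-z_0)/R$ is not among them. This subspace contains $1$ and $W^2$, and so it is spanned by them. We conclude that $v$ is a combination of $1$, $W^2$ and $W^{-2}$. Together with Eq.~(\ref{ric}), this is class II with $\xi=W$.

\par The classification is thus proved whenever one pair $(\sigma,z)$ serves a large set of orderings.

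\section{\label{dep}Case: ordering dependent transformations}
\par We now suppose only that $U_t=v+AW'+BW^2$ is solvable, with some pair $(\sigma_t,z_t)$, for each $t=(A,B)$ in a large set $\Omega$. We show that a single pair serves a large set, so that Sec.~\ref{common} applies. In doing so we may replace $\Omega$ by any large subset.

\par An affine change of $z$, followed by $z\to1/z$ if $\sigma_t$ has a double root, preserves (i) and (ii) and brings $\sigma_t$ to one of the forms
\begin{equation}
\sigma=z(1-z),\qquad \sigma=z,\qquad \sigma=1 .
\end{equation}
We may assume that $\sigma$ is the same for all $t\in\Omega$. There are countably many discs with rational centre and radius, so we may also assume that all the $U_t$ and $z_t$ are analytic, with $z_t'\ne0$, on one disc in the complex $y$ plane. We discard the $t$ for which $U_t$ is constant, since they lie on a line. Property (P1), with $\epsilon$ as the only parameter, gives
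\begin{equation}
dy=\frac{\sqrt{R_t(z_t)}}{\sigma(z_t)}\,dz_t,\qquad \deg R_t\le2,
\label{dy}
\end{equation}
with $R_t$ a polynomial. By Eqs.~(\ref{nf}) and (\ref{S}), $U_t$ is a rational function of $z_t$. Hence $z_t$, $z_t'$ and $U_t'$ are algebraic functions of $U_t$.

\subsection{A common Riemann surface}
\par We first show that the different $U_t$ are algebraically related. The use of differentials and their residues for questions of this type goes back to Ax and Rosenlicht \cite{ax}.

\par Consider the field generated over $\mathbb C$ by $v$, $W'$, $W^2$ and their first derivatives. Two of its elements are algebraically dependent if and only if all their $2\times2$ Jacobians with respect to a transcendence basis vanish. For the pair $U_t,U_t'$ these Jacobians are quadratic polynomials in $t$, and they vanish on $\Omega$. So $U_t$ and $U_t'$ are algebraically dependent for every $t\in\mathbb R^2$.

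\par Fix $t_0\in\Omega$, and suppose that $u_0=U_{t_0}$ and $u_1=U_t$ are algebraically independent for some $t$. We apply the last statement to $t_0$, $t$ and their midpoint. It shows that $u_0'$, $u_1'$ and $u_0'+u_1'$ are algebraic functions of $u_0$, $u_1$ and $u_0+u_1$ respectively. With $\partial_i=\partial/\partial u_i$, this means
\begin{equation}
\partial_1u_0'=0,\qquad \partial_0u_1'=0,\qquad (\partial_0-\partial_1)(u_0'+u_1')=0 .
\end{equation}
Thus $\partial_0u_0'=\partial_1u_1'$. The common value is annihilated by both $\partial_0$ and $\partial_1$, and so it is a constant $c$. Then $u_0'-cu_0$ and $u_1'-cu_1$ are constants, so that $u_0'$ and $u_1'$ are both multiples of $e^{cy}$. This makes $u_1$ an affine function of $u_0$, which is a contradiction.

\par Hence every $U_t$, and with them $v$, $W$ and $W'$, is algebraic over $\mathbb C(u_0)$. Let $X$ be the compact Riemann surface of the field $\mathbb C(v,W,W',u_0')$. On it $\omega=du_0/u_0'$ is a meromorphic differential which continues $dy$. Neither $X$ nor $\omega$ depends on $t$.

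\par For $t\in\Omega$, adjoining $z_t$ and $z_t'$ gives a finite branched covering $X_t$ of $X$. It also covers a component of the Riemann surface of $\sqrt{R_t}$. The differential $\omega$ and the right hand side of Eq.~(\ref{dy}) have the same pull-back to $X_t$.

\subsection{Fixing the polynomial $R_t$}
\par Under a pull-back, a residue is multiplied by the ramification index. So each residue of $\sqrt{R_t}\,dz/\sigma$ is a rational multiple of a residue of $\omega$, and it lies in a fixed countable set. These residues determine $R_t$ up to finitely many choices, once $z$ is normalized as follows.
\begin{enumerate}
\item For $\sigma=z(1-z)$, the squares of the residues at $0$, $1$ and $\infty$ are $R_t(0)$, $R_t(1)$ and the coefficient of $z^2$ in $R_t$.
\item For $\sigma=z$, a scaling of $z$ brings $R_t$ to $z^2+r_1z+r_0$, $z+r_0$ or $r_0$. The residue at $0$ is $\pm\sqrt{r_0}$. In the first case the residue at $\infty$ is $\pm r_1/2$.
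\item For $\sigma=1$, an affine change brings $R_t$ to $z^2+r_0$, $z$ or $1$. In the first case the residue at $\infty$ is $\pm r_0/2$.
\end{enumerate}
Only countably many $R_t$ can therefore occur. We may assume that $R_t=R$ for all $t\in\Omega$.

\subsection{Fixing the function $z_t$}
\par The constant of integration in Eq.~(\ref{dy}) may still depend on $t$. Let $\Sigma$ be the finite set of points of $X$ at which $v$, $W$ or $W'$ has a pole but $\omega$ does not. We call a value of $z$ {\it special} if it is $\infty$ or a root of $\sigma R$. At least one of the following two situations occurs on a large set.

\subsubsection{$z_t$ takes a special value at some point above $\Sigma$}
\par Join that point to the centre of the disc by a path on $X_t$ which avoids the poles of $dy$. The projection of the path to $X$ lies in one of countably many homotopy classes in the complement of the poles of $\omega$. So $\int dy$ along it belongs to a countable set independent of $t$.

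\par The projection to the surface of $\sqrt R$ starts at one of finitely many points. On the universal covering of that surface, with the poles removed, $\int\sqrt R\,dz/\sigma$ is a non-constant holomorphic function, and it takes each value at countably many points at most. Hence the end of the path, which fixes $z_t$ and $z_t'$ at the centre of the disc, has only countably many positions. These initial values determine $z_t$. So $z_t$ is the same function on a large set, as required.

\subsubsection{$z_t$ takes no special value above $\Sigma$}
\par Near a point above $\Sigma$, Eq.~(\ref{dy}) now makes $z_t$ an invertible holomorphic function of the local primitive $y$ of $\omega$. Thus $U_t$ is meromorphic in $y$, and the point is apparent for Eq.~(\ref{sch}). This holds for a large set of $t$. So $v$, $W'$ and $W^2$ are meromorphic in $y$, and (P1) shows that $W'$ and $W^2$ are finite. Therefore $W$ and $W'$ can have poles on $X$ only at the poles of $\omega$.

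\par Consider a point of $X_t$ above a pole of $\omega$. If $z_t$ is finite there, it is a simple root of $\sigma$ at which $R\neq0$. Condition (i) and Eq.~(\ref{S}) then show that $U_t$ is finite. If $z_t=\infty$, they give
\begin{equation}
U_t=O\big(z_t^2/R(z_t)\big).
\label{growth}
\end{equation}
The function $W^2$ is a linear combination of three of the $U_t$, and it has a pole because it is not constant. So the differential (\ref{dy}) must have a pole at $z=\infty$, and $\deg R\le1$. This forces $\deg\sigma\le1$ and leaves four possibilities,
\begin{equation}
(\sigma,R)=(z,r_0),\quad(1,1),\quad(1,z),\quad(z,z+r_0).
\end{equation}
In the first two, $z_t=C_te^{\pm y/\sqrt{r_0}}$ or $z_t=\pm y+C_t$. The constant $C_t$ can be removed by an affine change of $z$, and we are done.

\par In the last two, $U_t=O(z_t)$ at infinity, while $dy$ behaves as $z_t^{1/2}dz_t$ or $z_t^{-1/2}dz_t$ respectively. At a pole of $\omega$ of order $d+1$, each $U_t$ therefore has a pole of order at most $2d/3$ or $2d$. Then $W$ has a pole of order at most $d/3$ or $d$. In both cases $W'=dW/\omega$ is finite there. Having no poles on $X$, it is a constant. For $(\sigma,R)=(1,z)$ the smaller bound makes $W'$ vanish at the poles of $\omega$, so that $W$ would be constant. This case is thus excluded.

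\par For $(\sigma,R)=(z,z+r_0)$, the differential $\omega$ is a constant multiple of $dW$ and has no residues. So $r_0=0$ and $z_t=(y-C_t)^2/4$. Now $U_t$ is a rational function of $y$ which is even about $C_t$ and is $O(y^2)$. Since $W$ is linear in $y$, the finite poles of $U_t$ are those of $v$. If there are any, $C_t$ is their centroid and does not depend on $t$. If there are none, $v$ is a polynomial of degree at most two, and the pair $\sigma=1$, $z=y$ serves all orderings.

\par A single pair has been found in every case. This completes the proof of the classification.

\section{\label{ex}Examples and bound states}
\subsection{Mathews-Lakshmanan mass and related masses}
\par Many familiar masses satisfy Eq.~(\ref{ric}). For any of them, the potentials which are solvable for all orderings are exactly
\begin{equation}
v=v_0+v_2W^2+v_1\Phi,\qquad \Phi=W,\quad W^{-2}\quad\text{or}\quad W\sqrt{W'} .
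\label{three}
\end{equation}
Indeed, class III is incompatible with Eq.~(\ref{ric}). Class I gives the first choice of $\Phi$, and class II with $ab=0$ gives the second. For $ab\ne0$, comparison of Eqs.~(\ref{WII}) and (\ref{ric}) gives $c_2=\kappa_2a$, $c_0=-\kappa_2b$ and $\kappa_0=-4ab\kappa_2$. Then $W'=\kappa_2(a\xi-b/\xi)^2$, and $W\sqrt{W'}$ is proportional to $a^2\xi^2-b^2\xi^{-2}$. This is the third choice. A suitable $\xi$ exists whenever $\kappa_0\kappa_2\ne0$, and otherwise the third choice is contained in the first.

\par The ML mass has $W=\lambda x/\sqrt{1-\lambda x^2}$ and $W'=\lambda+W^2$. Up to a constant, the complete list for this mass is
\begin{equation}
V=\frac{kx^2}{2(1-\lambda x^2)}+g\,\Phi(x),\qquad \Phi(x)=\frac{x}{\sqrt{1-\lambda x^2}},\quad\frac1{x^2}\quad\text{or}\quad\frac x{1-\lambda x^2}.
\label{mllist}
\end{equation}
These extensions have been studied individually \cite{midya,ranada}. What is new is that there are no others. In particular, a rational extension of the ML oscillator \cite{shr} which is not of the form (\ref{mllist}) loses its solvability for almost every ordering.

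\par The Higgs mass $m=(1+\lambda x^2)^{-2}$ has $W=-2\lambda x$ and $W'=-2\lambda-W^2/2$. The admissible additions to a harmonic potential are $x$, $x^{-2}$ and $x\sqrt{1+\lambda x^2}$. The potential $x^2/(1+\lambda x^2)^2$, which was found to be quasi-exactly solvable \cite{higgs,review}, is not in the list. It is therefore unsolvable for almost every ordering.

\par The two oscillators of \cite{lienard} have $m\propto e^{2\lambda x}$, $V\propto(1-e^{\lambda x})^2$ and $m=(1+\lambda x)^{-4}$, $V\propto x^2/(1+\lambda x)^2$. With a suitable origin of $y$, they have $W=1/y$ and $W=2/y$ respectively, and $v\propto(y-y_0)^2$ with $y_0\ne0$. This $v$ is not of the form (\ref{three}). So no other change of variable of the kind allowed in Sec.~\ref{sys} can remove the need for a constraint. The constraints found in \cite{lienard} are the lines $A=B$ and $A=2B$. These examples also show that the exceptional set in our result can contain a whole line.

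\subsection{Symmetric oscillators}
\par Let $m$ and $V$ be even and analytic at $x=0$, where we take $y=0$. Then $W$ is odd, while $W'$ and $v$ are even. Class III is impossible because $W(0)=0$. In class I, parity gives $c_1=v_1=0$. In class II with $ab=0$, regularity removes the term in $W^{-2}$. For $ab\ne0$, the space $\mathcal L$ is spanned by $1$, $W^2$ and the odd function $W\sqrt{W^2-4ab}$, and the last can occur in neither $W'$ nor $v$. Hence a symmetric oscillator is solvable for all orderings if and only if
\begin{equation}
W'=\kappa_0+\kappa_2W^2,\qquad v=v_0+v_2W^2 .
\end{equation}
The ML and Higgs oscillators are the members $\kappa_2=1$ and $\kappa_2=-1/2$ of this one family.

\subsection{Energy spectra}
\par Once Eq.~(\ref{Q}) is available, the bound states follow by Natanzon's method \cite{nat}. We give the case in which $\sigma$ has two distinct real roots and the configuration interval joins two of the three singular points. The exponent differences are
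\begin{equation}
\theta^2=1+\frac{4Q(z_i)}{\sigma_z(z_i)^2}\ \ \text{at a root } z_i,\qquad \theta^2=1+4\lim_{z\to\infty}\frac{z^2Q}{\sigma^2}\ \ \text{at infinity}.
\label{theta}
\end{equation}
Let $\theta_0,\theta_1>0$ belong to the two ends and $\theta_2$, with $\mathrm{Re}\,\theta_2\ge0$, to the third point. Let $u$ be the M\"obius function of $z$ which takes these points to $0$, $1$ and $\infty$. At each end we keep the solution with the larger exponent. This is the Friedrichs condition when both solutions are square integrable, and the only choice otherwise. The solution which is admissible at $u=0$ is
\begin{equation}
\phi=|u'|^{-\frac12}u^{\frac{1+\theta_0}2}(1-u)^{\frac{1+\theta_1}2}\,{}_2F_1(\delta_-,\delta_+;1+\theta_0;u),\qquad \delta_\pm=\frac{1+\theta_0+\theta_1\pm\theta_2}2 .
\label{sol}
\end{equation}
At $u=1$, the coefficient of the rejected solution is $\Gamma(1+\theta_0)\Gamma(\theta_1)/[\Gamma(\delta_-)\Gamma(\delta_+)]$ \cite{as}. It vanishes if and only if
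\begin{equation}
\theta_2=\theta_0+\theta_1+2n+1,\qquad n=0,1,2,\dots
\label{quant}
\end{equation}
The hypergeometric function is then a multiple of the Jacobi polynomial $P_n^{(\theta_0,\theta_1)}(1-2u)$. The state is normalizable, since $|\phi|^2dy=O(u^{\theta_0-1})\,du$ at $u=0$, and similarly at $u=1$. An ordering may make $\theta$ imaginary at an end which lies at finite $y$. Equation~(\ref{sol}) still solves the differential equation in that case, but the spectrum depends on an additional boundary parameter.

\subsubsection{Mathews-Lakshmanan mass}
\par Consider the third potential in Eq.~(\ref{mllist}) with $\lambda>0$. We take $z=\sqrt\lambda\,x$, $\sigma=1-z^2$ and $R=\sigma/\lambda$. Equation~(\ref{theta}) gives
\begin{equation}
\theta_{0,1}^2=\mu^2\pm\frac{2g}{\hbar^2\lambda^{3/2}},\qquad \frac{\theta_2^2}{4}=\frac\epsilon\lambda+\mu^2+\frac14+\bar\alpha+\bar\gamma,
\end{equation}
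where $\mu^2=k/(\hbar\lambda)^2+(\bar\gamma-\bar\alpha)^2+4\overline{\alpha\gamma}$. Hence
\begin{equation}
E_n=\frac{\hbar^2\lambda}2\left[\Big(n+\frac{1+\theta_0+\theta_1}2\Big)^2-\mu^2-\frac14-\bar\alpha-\bar\gamma\right].
\end{equation}
For $g=0$ this is the spectrum of Karthiga {\it et al} \cite{kar}.

\subsubsection{An elementary system of class III}
\par In classes I and II, the effective potentials $U$ have the familiar shape invariant forms \cite{cks}. In class III, $1/W$ obeys a first order equation with an even quartic on the right, and $U$ is a Natanzon potential of the type introduced by Ginocchio \cite{gin}. To our knowledge, it has not been noticed that such a potential can be matched with a mass for which it stays solvable under every change of ordering.

\par Although $U$ is in general an implicit function of $y$, the PDM system itself can be elementary. In dimensionless units, consider
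\begin{equation}
m(x)=\frac1{(x^{4/3}-1)^2},\qquad V(x)=\frac{\hbar^2}2\left(g_2\,x^{2/3}+\frac{g_1}{x^{2/3}}-\frac5{36x^2}\right),\qquad x>1 .
\label{new}
\end{equation}
Here $W=-\frac43x^{1/3}$ and $W'=\frac49(x^{-2/3}-x^{2/3})$. This is class III with $c_0=64/81$, $c_1=0$ and $c_2=-1/4$. With $z=x^{2/3}$, we have $\sigma=z^2-1$, $R=9z/4$ and
\begin{gather}
S=-\frac5{36z^3}+\frac1{2z}+\frac z{12},\nonumber\\
Q=\frac94\left[g_1+\frac{4A}9-\frac12-\epsilon z+\Big(g_2+\frac{16B-4A}9-\frac1{12}\Big)z^2\right].
\end{gather}
The ends are $z=1$ and $z=\infty$, so that $u=(z-1)/(z+1)$. From Eq.~(\ref{theta}),
\begin{equation}
\theta_0^2=D-\frac{9\epsilon}4,\qquad \theta_2^2=D+\frac{9\epsilon}4,\qquad \theta_1^2=\frac14+9g_2-4A+16B,
\end{equation}
where $D=\frac94(g_1+g_2)+4B-\frac5{16}$.

\par Let $\theta_1>0$ and $M_n=2n+1+\theta_1$. Equation~(\ref{quant}) reads $\theta_2-\theta_0=M_n$. Since $\theta_0^2+\theta_2^2=2D$, we get $\theta_2+\theta_0=(4D-M_n^2)^{1/2}$, and $\theta_0$ is positive exactly when $M_n^2<2D$. Using $\theta_2^2-\theta_0^2=9\epsilon/2$, we obtain
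\begin{equation}
E_n=\frac{\hbar^2}9\,M_n\sqrt{4D-M_n^2},\qquad M_n^2<2D .
\label{newE}
\end{equation}
The eigenfunctions are
\begin{equation}
\psi_n\propto z^{\frac14}\,(z^2-1)^{\bar\gamma-\bar\alpha-\frac12}\,\frac{(z-1)^{\theta_0/2}}{(z+1)^{(\theta_0+\theta_1+1)/2}}\;P_n^{(\theta_0,\theta_1)}\Big(\frac{3-z}{1+z}\Big),
\end{equation}
with $2\theta_0=(4D-M_n^2)^{1/2}-M_n$. For $\epsilon\ge4D/9$, $\theta_0$ is zero or imaginary and no solution is square integrable at $x=1$. So Eq.~(\ref{newE}) gives all the bound states. Unlike the spectra of the ML and Higgs oscillators, it is not quadratic in $n$.

\section{\label{sum}Summary}
\par We have determined all the analytic one-dimensional PDM systems which can be solved in hypergeometric terms for every ordering. When the ordering is more than a shift of the energy, they are the three classes (\ref{I})--(\ref{III}). Any other system is solvable at most on a set of orderings of measure zero. In particular, solvability for an open set of von Roos orderings already implies solvability for all Hermitian and non-Hermitian orderings. Neither ordering dependent changes of variable nor apparent singularities enlarge the list. The Mathews-Lakshmanan and Higgs oscillators belong to a single family of symmetric oscillators, and each admits exactly three extensions with the same mass. The third class contains the elementary system (\ref{new}), for which we have given the bound states in closed form.

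\end{document}
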